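\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\title[Homogeneous spaces of given complexity]{Classification of affine homogeneous spaces of given complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous spaces, complexity, rank, reductive subalgebras}
\subjclass[2020]{Primary 14M17; Secondary 14L30, 14M27, 17B20}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\ssp}{\mathfrak{sp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spin}{\mathfrak{spin}}
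\newcommand{\ess}{\mathrm{ess}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
The complexity of a homogeneous space of a reductive group is the least codimension of an orbit of a Borel subgroup. Affine homogeneous spaces of complexity zero and one are known. We treat an arbitrary complexity $c\ge 2$. The saturated indecomposable spaces of complexity $c$ have rank at most $2c+6$, and this bound is attained for every $c$. Up to the choice of a central torus in the stabilizer they form finitely many series, whose first members are found by counting dimensions. For $c=2$ we give the complete list.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero. Fix a connected reductive group $G$, a Borel subgroup $B$ and a closed subgroup $H$. The \emph{complexity} of $G/H$ is the least codimension of a $B$-orbit in it, and the \emph{rank} of $G/H$ is the rank of the group of weights of rational $B$-eigenfunctions. Spaces of complexity zero are called \emph{spherical}. Complexity appeared in the works of Luna and Vust~\cite{LV} and of Vinberg~\cite{V1}. It governs the theory of equivariant embeddings and the growth of multiplicities in spaces of sections of line bundles, see~\cite{T}. It is also half the corank of the Hamiltonian action of $G$ on $T^*(G/H)$, see~\cite{V2}.

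The space $G/H$ is affine exactly when $H$ is reductive. Its complexity depends only on the pair of tangent algebras $(\g,\h)$, and one may assume that $\g$ is semisimple \cite[Prop.~1,~2]{AC}. Complexity is additive in direct sums of pairs, so it suffices to study \emph{indecomposable} pairs. One may also restrict to \emph{saturated} pairs, those in which the center of $\h$ is the sum of its intersections with the simple ideals of $\g$. All other pairs are recovered from these by linear algebra (Remark~3).

Spherical pairs were classified by Kr\"amer~\cite{Kr} for simple $\g$, and by Mikityuk~\cite{M} and Brion~\cite{B} in general; for positive characteristic see~\cite{KR}. Pairs of complexity one were classified by Panyushev~\cite{P2} for simple $\g$, and by Arzhantsev and Chuvashova~\cite{AC} in general. The latter authors noticed that, with the exception of one series, the pairs in their table have rank at most~8. Later Losev~\cite{L} computed the Cartan spaces of all affine homogeneous spaces. He showed that the complexity of a pair is determined by $\dim\h$ and a certain ideal of $\h$, the essential part, and pointed out that this reduces the classification in a given complexity to that of subalgebras with given dimension and essential part \cite[Sect.~5]{L}. This reduction puts no bound on $\g$. We know of no earlier finiteness theorem or list for any complexity greater than one.

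The aim of this paper is to extend the classification to every complexity $c\ge2$. We show (Theorem~\ref{main}) that, with the single exception of $(E_6,B_4)$, the saturated indecomposable pairs of complexity $c$ are obtained by an explicit operation of \emph{stretching} from pairs with
$$
\dim\h=\dim G/B-c,\qquad \rk\g\le 2c+6 .
$$
Stretching preserves complexity and rank; a typical example is the passage from $\so_4\oplus\so_2\subset\so_7$ to $\so_n\oplus\so_2\subset\so_{n+3}$. The bound $2c+6$ is sharp for every $c$, and we find all cases of equality. Thus series of unbounded rank, such as $(\ssl_n,\so_n)$ and $(\ssp_{2n},\ssl_n)$, exist only in complexities zero and one. For each $c$ the theorem leaves a finite enumeration, whose size is not bounded by any exponential function of $c$ (Remark~1). We write out the answer only for $c=2$ (Theorem~\ref{two} and Tables 2--4). We also find a series of complexity one that is absent from~\cite{AC} (Remark~2).

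Our tools are Panyushev's formul\ae{} and Losev's list of essential subalgebras (Theorems~\ref{pan} and~\ref{los}), together with the lists of Kr\"amer and Panyushev, which are reproduced in \cite[Tables 1,~2]{AC}. The idea of assembling a pair from pairs with simple $\g$ by coupling comes from~\cite{M} and~\cite{AC}, and the numbers $u$ and $w$ of Section~5 are quantitative versions of the valency of~\cite{AC}.

\section{Complexity, rank and essential subalgebras}

A \emph{pair} $(\g,\h)$ consists of a semisimple Lie algebra $\g$ and the tangent algebra $\h$ of a reductive subgroup. Pairs are considered up to isomorphism, and all subalgebras are algebraic. We write $N(\g)$ for the number of positive roots. Other notation is explained before the tables. Let $\s$ be the generic stabilizer of $\h$ in the module $\g/\h$. It is reductive.

\begin{theorem}[{\cite[Th.~3]{P1}}]\label{pan}
The complexity and the rank of a pair are
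$$
c(\g,\h)=N(\g)-\dim\h+N(\s)+\rk\s,\qquad \rk(\g,\h)=\rk\g-\rk\s .
$$
\end{theorem}

We call the pair, or the subalgebra $\h$, \emph{free} if $\s=0$. Reductive subalgebras of a free subalgebra are free. The ideal $\h^\ess$ of $\h$ generated by $\s$ is the \emph{essential part} of $\h$, and $\h$ is \emph{essential} if $\h^\ess=\h$, see \cite[Prop.~2.6]{L}. If $\fp$ is an ideal of $\h$, then the $\fp$-modules $\g/\fp$ and $\g/\h$ differ by a trivial summand, so the generic stabilizer for $(\g,\fp)$ is $\s\cap\fp$. Hence $\fp^\ess\subset\h^\ess$ and $c(\g,\h)\ge c(\g,\fp)-\dim\h/\fp$. If $\fp\supset\h^\ess$, then
\begin{equation}\label{ideal}
\fp^\ess=\h^\ess,\qquad c(\g,\h)=c(\g,\fp)-\dim\h/\fp,\qquad \rk(\g,\h)=\rk(\g,\fp).
\end{equation}

\begin{theorem}[{\cite[Th.~1.3]{L}}]\label{los}
The indecomposable pairs with essential $\h\ne0,\g$ are described as follows.

\textup{1)} If $\h$ is semisimple and $\g$ is not simple, they are the spherical pairs $(\fa\oplus\fa,\fa)$ with simple $\fa$ and $(\ssp_{2n+2}\oplus\ssp_{2m+2},\ \ssp_{2n}\oplus\ssl_2\oplus\ssp_{2m})$, $n,m\ge0$.\footnote{In the arXiv version of~\cite{L} the two parameters of item 26 are printed as unequal. Equal values must be allowed, cf.\ \cite[Table 3, item 3]{AC}.}

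\textup{2)} If $\h$ is semisimple and $\g$ is simple, they are
\begin{gather*}
\ssl_n\subset\ssl_{n+k}\ (n\ge k+2),\qquad \ssp_{2n}\subset\ssp_{2n+2k}\ (n\ge k+1),\\
\so_n\subset\so_{n+k}\ (n\ge k+2,\ n+k\ge7),\qquad \ssl_n\oplus\ssl_k\subset\ssl_{n+k}\ (n,k\ge2),\\
\ssp_{2n}\oplus\ssp_{2k}\subset\ssp_{2n+2k},\qquad \ssp_{2n}\oplus\ssl_2\oplus\ssl_2\subset\ssp_{2n+4},\\
\ssp_{2n}\subset\ssl_{2n}\ (n\ge2),\qquad \ssl_n\subset\so_{2n}\ (n\ge4),\\
G_2\subset\so_7,\so_8;\qquad \spin_7\subset\so_9,\so_{10};\qquad A_2\subset G_2;\qquad B_4,D_4\subset F_4;\\
F_4,D_5,B_4,A_5\subset E_6;\qquad E_6,D_6\subset E_7;\qquad E_7\subset E_8 .
\end{gather*}

\textup{3)} If $\h$ is not semisimple, then $(\g,[\h,\h])$ is a direct sum of pairs of the types
\begin{gather*}
(\ssl_{n+k},\ssl_n),\quad(\ssl_{n+k},\ssl_n\oplus\ssl_k)\quad(n>k),\\
(\ssl_{2n+1},\ssp_{2n}),\quad(\so_{4n+2},\ssl_{2n+1}),\quad(E_6,D_5),
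\end{gather*}
and the center of $\h$ lies in the center of the centralizer of $[\h,\h]$. For each of these types the latter center is a line, and adding it gives an essential subalgebra.
\end{theorem}

Let $\g_1,\dots,\g_s$ be the simple ideals, or \emph{components}, of $\g$. Put $\fp_i=\h\cap\g_i$, and let $\h(i)$ be the projection of $\h$ to $\g_i$. A simple ideal $\fa$ of $\h$ is \emph{shared} if the number $d_\fa$ of components to which it projects nontrivially is at least two. If the pair is saturated, then $\h$ is the direct sum of the $\fp_i$ and the shared ideals. Likewise $\h(i)$ is the direct sum of $\fp_i$ and the nonzero projections of shared ideals.

\begin{lemma}\label{sum}
Let $(\g,\h)$ be a saturated indecomposable pair not listed in Theorem~\textup{\ref{los},~1)}. Then $\h^\ess=\bigoplus\fp_i^\ess$ and
$$
c(\g,\h)=\sum_i c(\g_i,\fp_i)-\sum_{\fa\ \mathrm{shared}}\dim\fa .
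$$
\end{lemma}

\begin{proof}
Suppose that $\h^\ess$ contains a shared ideal. By Theorem~\ref{los}, some indecomposable summand of $(\g,\h^\ess)$ is listed in 1). Its subalgebra has zero centralizer, so it is also a direct summand of $(\g,\h)$, a contradiction. Hence $\h^\ess\subset\bigoplus\fp_i$, and \eqref{ideal} applies.
\end{proof}

The subalgebras $\fe$ of Table~1 will be called \emph{tails}. Each row of the table, with $k$ fixed, is a sequence of pairs. The first tail in the sequence is \emph{short}, and the others are \emph{long}. The normalizer of $\fe$ is $\fe\oplus\fq$. In the classical rows the isotropy module is a sum of standard, dual and trivial modules, which gives the column $\s$; for the last row see \cite{E} or \cite[Table~1]{L}. Short tails are free and long tails are essential. The algebra $\fq$, the complexity and the rank are constant along each sequence.

\begin{lemma}\label{tails}
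Let $(\g,\h)$ be as in Lemma~\textup{\ref{sum}}. Suppose that $\g$ is not simple, or that $c(\g,\h)\ge2$ and $(\g,\h)\ne(E_6,B_4)$. Then every $\fp_i^\ess$ is zero or a long tail. The pair $(E_6,B_4)$ has complexity two.
\end{lemma}

\begin{proof}
Suppose that $\fe=\fp_i^\ess$ is neither zero nor a long tail. In all such cases of Theorem~\ref{los}, and for $\fe=\g_i$, the centralizer of $[\fe,\fe]$ in $\g_i$ has dimension at most one. So no shared ideal projects to $\g_i$. Therefore $\g=\g_i$, and $\h$ lies between $[\fe,\fe]$ and its normalizer. If $\h\ne\g$, each such pair except $(E_6,B_4)$ is in the lists of Kr\"amer and Panyushev. Finally, $B_4\oplus\ft\subset E_6$ has complexity one and essential part $B_4$, so $c(E_6,B_4)=2$ by \eqref{ideal}.
\end{proof}

Suppose that an ideal $\fe$ of $\h$ is a tail in $\g_i$. If $\fe=\ssl_n$ is taken from the first row, we also require that $\h\not\supset\gl_n$. Then $\h=\fe\oplus\h'$, where $\h'\subset\fq\oplus\bigoplus_{j\ne i}\g_j$. Keeping $\h'$, we may replace $(\g_i,\fe)$ by any other member of its sequence. This preserves saturation, indecomposability, the ideals $\fp_j$ for $j\ne i$, and the requirement just made. A \emph{stretching} of a pair is the result of replacing a short tail by a long one in some of the components, possibly in none.

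A saturated indecomposable pair is called \emph{basic} if $N(\g)-\dim\h\ge2$ and no ideal of $\h$ is a long tail in a component of $\g$. By Theorem~\ref{pan} and Lemmas \ref{sum} and~\ref{tails}, the basic pairs are exactly the free saturated indecomposable pairs of complexity at least two.

\begin{proposition}\label{stretch}
Let $c\ge2$. The saturated indecomposable pairs of complexity $c$ other than $(E_6,B_4)$ are exactly the stretchings of the basic pairs $(\g_0,\h_0)$ with $N(\g_0)-\dim\h_0=c$. The rank of such a stretching is $\rk\g_0$.
\end{proposition}

\begin{proof}
Let $(\g,\h)$ be a stretching of some pair $(\g_0,\h_0)$, and let $\fe$ be the sum of the inserted long tails. By Table~1,
\begin{equation}\label{same}
c(\g,\fe)-\dim\h/\fe=N(\g_0)-\dim\h_0,\qquad \rk(\g,\fe)=\rk\g_0 .
\end{equation}
If $(\g_0,\h_0)$ is basic, this gives $c(\g,\h)\ge2$, so Lemma~\ref{tails} applies. In an unchanged component $\fp_i^\ess=0$. In a changed one, $\fp_i^\ess$ is a long tail which has the inserted tail as an ideal. The two coincide, since we have excluded $\gl_n$ in the first row. Thus $\h^\ess=\fe$, and \eqref{ideal} and \eqref{same} give the complexity and the rank.

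Conversely, let $(\g,\h)\ne(E_6,B_4)$ have complexity $c$. Then $\h^\ess$ is a sum of long tails. If one of them is $\ssl_n$, then $\h\not\supset\gl_n$, because $\gl_n$ is essential. Replace all these tails by short ones. We get a pair $(\g_0,\h_0)$ with $N(\g_0)-\dim\h_0=c$, by \eqref{ideal} and \eqref{same}. The unchanged components carry no long tail of $\h_0$. Comparing dimensions of simple ideals, we see that the only long tail lying in the normalizer of a short one is $\gl_{k+1}\subset\ssl_{2k+1}$, and this is not contained in $\h_0$. So $(\g_0,\h_0)$ is basic.
\end{proof}

\section{Large reductive subalgebras of simple Lie algebras}

We begin with some standard estimates.

\begin{lemma}\label{irr}
Let $\fl\subset\ssl(W)$ be an irreducible subalgebra other than $\ssl(W)$, $\so(W)$, $\ssp(W)$, and let $n=\dim W$. Then $n\ge4$, and $\dim\fl\le n^2/4+2$ unless $\fl=\spin_7\subset\ssl_8$. If $W$ is self-dual, then $\dim\fl\le n(n+2)/8+3$ unless $\fl$ is $\spin_7\subset\ssl_8$ or $G_2\subset\ssl_7$.
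\end{lemma}

\begin{proof}
If $\fl$ is not simple, then $W$ is a tensor product of modules of dimensions $a,b\ge2$. So $\dim\fl\le a^2+b^2-2$, and $\dim\fl\le a(a+1)/2+b(b+1)/2$ in the self-dual case. For $ab=n$ both bounds are largest when $a=2$. Let $\fl$ be simple. If $\dim\fl\le n$, there is nothing to prove. Otherwise, by \cite{AEV,E}, $W$ or $W^*$ is one of the following: $S^2$ or $\Lambda^2$ for $\ssl_m$; $\Lambda^3$ for $\ssl_6,\ssl_7,\ssl_8$; $\Lambda^2_0$ for $\ssp_{2m}$; $\Lambda^3_0$ for $\ssp_6$; a (half-)spin module of $\so_m$, $m\le14$; the smallest module of $G_2,F_4,E_6,E_7$. For these the bounds follow by substitution.
\end{proof}

For $n=4,5$ the only such $\fl$ is $\ssl_2$. Hence, for $n\ge3$, a proper irreducible subalgebra of $\ssl(W)$ other than $\ssp(W)$ has dimension at most $n(n-1)/2$. An orthogonally indecomposable orthogonal or symplectic module is either irreducible or of the form $U\oplus U^*$ with $U$ irreducible and isotropic. So we have:
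\begin{itemize}
\item[(A)] a proper reductive subalgebra of $\so(W)$ or $\ssp(W)$ for which $W$ is orthogonally indecomposable has dimension at most $(\dim W)^2/4$, except for $G_2\subset\so_7$ and $\spin_7\subset\so_8$.
\end{itemize}
Taking into account the subalgebras which decompose the standard module, we get:
\begin{itemize}
\item[(B)] a proper reductive subalgebra has dimension at most $(k-1)^2$ in $\ssl_k$ ($k\ge2$), at most $(k-1)(2k-1)+3$ in $\ssp_{2k}$ ($k\ge2$), and codimension at least $k-1$ in $\so_k$ ($k\ge3$), except for $\ssp_4\subset\ssl_4$ and $\gl_2\subset\so_4$.
\end{itemize}
Finally, if positive integers $d_j<d/2$ have sum $d$, then by convexity
\begin{equation}\label{conv}
\textstyle\sum d_j^2\le (d-1)^2/2+1 .
\end{equation}

\begin{proposition}\label{simple}
Let $\g$ be simple and let $(\g,\h)$ be a free pair of complexity $c\ge2$. If $c=2$, then the pair is in Table~\textup{2}. In all cases $\rk\g<2c+6$.
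\end{proposition}

\begin{proof}
The ranks in Table~2 do not exceed 8. So it suffices to prove that a free pair with
$$
2\le c=N(\g)-\dim\h\le\max(2,\ \tfrac12\rk\g-3)
$$
has $c=2$ and is in Table~2. Items below refer to that table.

\smallskip
{\it Step 1.} Let $\g=\ssl(V)$ and $d=\dim V$. Then $d\ge3$ and $2c\le\max(4,d-7)$. Decompose $V$ into irreducible $\h$-modules. Let $W$ be a summand of the largest dimension $n$, and put $k=d-n$.

a) Let $n<k$. By \eqref{conv}, $\dim\h\le(d-1)^2/2$. So $2c\ge d-1$, whence $c=2$ and $d\le5$. For $d=3,4$ the algebra $\h$ is commutative, which leaves item 1. For $d=5$ the estimate is an equality, and we get item 6.

b) Let $n\ge k$ and $\ssl(W)\subset\h$. Since the pair is free, $n\le k+1$; since $c\ge2$, we have $k\ge2$. Let $\ff$ be the image of $\h$ in $\gl_k/\mathrm{center}=\ssl_k$. The kernel of $\h\to\ff$ is $\ssl_n$ or $\gl_n$. By freeness $\ff\ne\ssl_k$, and the kernel is $\ssl_n$ if $n=k+1$. Thus
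$$
c=k(k-1)-\dim\ff+\varepsilon,
$$
where $\varepsilon=1$ if $n=k$ and the kernel is $\ssl_n$, and $\varepsilon=0$ otherwise. If $\ff=\ssp_4\subset\ssl_4$, we get items 8 and 9. Otherwise $c\ge k-1$ by (B), while $d-7\le2k-6$. So $c=2$ and $k\le3$. For $k=2$ we have $\dim\ff=\varepsilon$ (items 2, 4). For $k=3$ we have $\ff=\gl_2$ and $\varepsilon=0$ (items 6, 7).

c) Let $n\ge k$ and $\ssl(W)\not\subset\h$. Let $\fl$ be the image of $[\h,\h]$ in $\ssl(W)$. If $\fl=\ssl(W)$, then the corresponding ideal acts nontrivially on $V/W$. So $k=n$, $\dim\h\le n^2$ and $c\ge n(n-1)$. This leaves $n=2$ and the pair $(\so_6,\so_3\oplus\so_2)$ of item 13. Now let $\fl\ne\ssl(W)$, so that $n\ge3$.

If $k=0$, then $\h=\fl$, and this is not $\so(V)$ or $\ssp(V)$ since $c\ge2$. For $d\le5$ we get $\h=\ssl_2$ and $c\ge3$. For $\spin_7$ we get $c=7$. In the other cases $d\ge6$ and $2c\ge d^2/2-d-4$. All these values are too large.

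If $k\ge1$, then $\dim\h\le\dim\fl+k^2$, that is,
$$
2c\ge k(2n-k-1)+n(n-1)-2\dim\fl .
$$
For $\fl\ne\ssp(W)$ this gives $2c\ge k(2n-k-1)\ge2n-2>d-7$. Hence $c=2$, $n=3$, $k=1$ (item 3). For $\fl=\ssp(W)$ we have $k\ge2$, since $k=1$ gives spherical pairs. Then $2c\ge2n-6>d-7$, so $c=2$ and $n=4$. For $k=3,4$ the estimate is an equality (item 8). For $k=2$ the algebra $\h$ has codimension one in $\ssp_4\oplus\gl_2$ (item 9).

\smallskip
{\it Step 2.} Let $\g=\ssp_{2m}$, $m\ge2$. Then $c\le\max(2,m/2-3)$. Decompose the standard module into orthogonally indecomposable $\h$-modules. Let $W$ be a summand of the largest dimension $2n$, and put $k=m-n$.

a) Let $n<k$. By \eqref{conv}, $\dim\h\le(m-1)^2+2+m$. So $c\ge m-3$, whence $c=2$ and $m\le5$. For $m=3,4$ the algebra $\h$ lies in a sum of $m$ copies of $\ssl_2$, which leaves item 10 with $m=3$. For $m=5$ we have equality and item 12.

b) Let $n\ge k$ and $\ssp(W)\subset\h$. By freeness $n=k$ and $\h=\ssp_{2k}\oplus\ff$ with $\ff\ne\ssp_{2k}$. Then $c=k(2k-1)-\dim\ff$. So $k\ge2$, and $c\ge2k-4>m/2-3$ by (B). Hence $c=2$, and either $k=2$, $\dim\ff=4$ (items 10, 11) or $k=3$, $\dim\ff=13$ (item 12).

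c) Let $n\ge k\ge1$ and $\ssp(W)\not\subset\h$. The kernel of the action of $\h$ on $W^\perp$ is an ideal in the image of $\h$ in $\ssp(W)$, and it differs from $\ssp(W)$. By (A) its dimension is at most $n^2$. So $c\ge k(2n-k-1)\ge2n-2$, whence $c=2$ and $n\le2$. For $n=1$ we get a Cartan subalgebra of $\ssp_4=\so_5$ (item 13). For $n=2$ we have equality and item 11.

d) Let $k=0$ and $\h\ne\g$. Then $\h$ is irreducible in $\ssp_{2m}$ or in $\gl_m$. It does not contain $\ssl_m\subset\gl_m$, since $c\ge2$. By Lemma~\ref{irr}, $\dim\h\le m(m+1)/2+3$, which excludes $m\ge4$. For $m=3$ we have $\dim\h\le6$, and for $m=2$ we have $\dim\h=3$. In neither case is $c=2$.

\smallskip
{\it Step 3.} Let $\g=\so_d$, $d\ge7$. Then $4c\le\max(8,d-12)$, and $4N(\g)=d(d-2)+\delta$, where $\delta\in\{0,1\}$ is the residue of $d$ modulo 2. Choose $W$ as in Step~2, and put $n=\dim W$, $k=d-n$. If $n<k$, then \eqref{conv} gives $4\dim\h\le(d-1)(d-3)$ and $4c\ge2d-3$, which is too large. So $n\ge k$ and $n\ge4$. Let $\fl$ be the image of $\h$ in $\so(W)$.

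a) Let $\so(W)\subset\h$. By freeness $n\le k+1$, so $k\ge3$. Then $\h=\so_n\oplus\ff$, and $c$ is the codimension of $\ff$ in $\so_k$. By (B), $\ff$ is $\so_2\subset\so_3$ or $\gl_2\subset\so_4$ (items 13, 14).

b) Let $\fl$ be $G_2\subset\so_7$ or $\spin_7\subset\so_8$. Then $d\le16$ and $c=2$. For $k=0,1,\dots,n$ the number $N(\g)-\dim(\fl\oplus\so_k)$ takes the values
$$
-5,-2,1,3,5,6,7,7\qquad\text{and}\qquad -9,-5,-2,1,3,5,6,7,7
$$
respectively. As $\so_3$ has no reductive subalgebra of codimension one, only item 16 remains.

c) Suppose that neither a) nor b) holds and $k\ge2$. As in Step~2, the kernel of the action of $\h$ on $W^\perp$ has dimension at most $n^2/4$. Hence
$$
4c\ge2n(k-1)-k^2+\delta\ge2n-4>d-12 .
$$
So $c=2$, and $(n,k)$ is $(5,2)$, $(6,2)$, $(4,3)$ or $(4,4)$. In the first case $\fl=\ssl_2$ and $c\ge5$. In the others the estimate is an equality, and we get items 15 and 14.

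d) Suppose that neither a) nor b) holds and $k\le1$, so that $\h=\fl$. Let $W$ be irreducible. For $n\ge11$, Lemma~\ref{irr} gives $c\ge n(n-6)/8-3$, which is too large. For $n\le10$ the algebra $\h$ is $\ssl_2$, $\ssl_2\oplus\ssl_2$, $\ssl_3$, $\ssl_2\oplus\ssp_4$ or, with $n=10$, $\so_5$. None of them has the required dimension $N(\g)-2$, which is $7,10,14,18,23$ for $d=7,\dots,11$.

Let $\h$ be irreducible in $\gl_m$, where $n=2m\ge6$. Then $\h\not\supset\ssl_m$, since $c\ge2$. For $m\ge5$ we get $c\ge m(m-3)/2-1$, which is too large. For $m=3,4$ the equality $\dim\h=N(\g)-2$ holds only for $\ssp_4\subset\so_8$. Triality takes this subalgebra to $\so_5$, which is not free.

\smallskip
{\it Step 4.} Let $\g$ be exceptional. Then $c=2$, and $\dim\h=4,22,34,61,118$ for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$. In the first two cases $\h$ has even rank, and hence maximal rank. It has 2 and 18 roots respectively, so it is a Levi subalgebra of type $A_1$, $B_3$ or $C_3$ (items 17--19).

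In the other cases we use Dynkin's list of maximal subalgebras~\cite{D}. By dimension, $\h$ is a proper subalgebra of one of
$$
F_4,\ D_5\oplus\ft,\ A_5\oplus A_1,\ C_4\ \text{ in } E_6;\qquad E_6\oplus\ft,\ D_6\oplus A_1,\ A_7\ \text{ in }E_7;\qquad E_7\oplus A_1,\ D_8\ \text{ in }E_8,
$$
and it does not contain the largest simple ideal. Also $\h\not\supset B_4$ if $\g=E_6$. Now (A), (B) and the same list give $\dim\h\le30$, $58$ and $105$ respectively, a contradiction.
\end{proof}

\section{The classification for arbitrary complexity}

Let $(\g,\h)$ be saturated and indecomposable, with $s\ge2$ components. We call the pairs $(\g_i,\h(i))$ its \emph{blocks}. The projections of shared ideals are called \emph{marked} and are underlined in formul\ae. Every block has a marked ideal. A block is \emph{trivial} if $\h(i)=\g_i$. Let $\Gamma$ be the graph whose vertices are the blocks and the shared ideals, an ideal being joined to each block to which it projects nontrivially. This graph is connected, so its cycle rank is $b=\sum_\fa(d_\fa-1)-s+1\ge0$.

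For a simple algebra $\fa$ put $\gamma(\fa)=\max(0,2\rk\fa-3)$. For a block put
$$
\lambda_i=2N(\g_i)-\rk\g_i+6-2\dim\fp_i-\sum(\dim\fa+3),\qquad \mu_i=\lambda_i-\sum\gamma(\fa),
$$
where the sums are taken over its marked ideals. The blocks $(\ssl_5,\ssl_3\oplus\un{\ssl_2})$ and $(\ssp_4,\ssl_2\oplus\ssl_2)$, the latter with one or two marks, will be called \emph{neutral}. For them $\lambda_i=\mu_i=0$. The blocks
\begin{gather*}
(\ssl_{k+1},\un{\ssl_k}),\quad(\ssl_{k+1},\un{\ssl_k}\oplus\ft)\quad(k\ge3),\qquad(\so_{k+1},\un{\so_k})\quad(k\ge5),\\
(\ssl_7,\ssl_4\oplus\un{\ssl_3}),\qquad(\ssp_8,\ssp_4\oplus\un{\ssp_4})
\end{gather*}
will be called \emph{special}. For them $\lambda_i$ equals $4$, $2$, $k+3-2\lfloor\frac{k+1}2\rfloor$, $1$, $1$, and so is positive. A pair made of one special and one trivial block has $N(\g)-\dim\h\le1$.

\begin{lemma}\label{local}
If a block is not trivial, neutral or special, and $(\g_i,\fp_i)$ is free, then $\mu_i>0$.
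\end{lemma}

\begin{proof}
We write $\g,\h,\fp,\mu$ for $\g_i,\h(i),\fp_i,\mu_i$. A marked ideal $\fa$ lowers $\mu$ by $\dim\fa+\max(3,2\rk\fa)$. This is at most $2\dim\fa$, with equality only for $\ssl_2$. Hence, for any marked $\fa$,
\begin{equation}\label{kappa}
\mu\ge\kappa:=\dim\g-2\rk\g+6-\dim\fa-\max(3,2\rk\fa)-2\dim\h/\fa,
\end{equation}
and also $\mu\ge2(N(\g)-\dim\h)+6-\rk\g$. The last number is positive if $(\g,\h)$ is free and has $\rk\g\le5$ or complexity at least two (Proposition~\ref{simple}). It is also positive for $\ssp_{2m}\oplus\ssl_2\oplus\ssl_2\subset\ssp_{2m+4}$, $m=1,2$. We exclude these cases.

If $(\g,\h)$ is free, then by the lists of Kr\"amer and Panyushev it is one of
\begin{gather*}
(\ssl_n,\so_n),\quad(\ssl_{2n+1},\ssp_{2n}),\quad(\so_{2n+1}\text{ or }\ssp_{2n},\ \ssl_n\text{ or }\gl_n),\\
(\so_{n+k},\so_n\oplus\so_k)\ \ (|n-k|\le1),\quad(E_6,C_4),\quad(E_7,A_7),\quad(E_8,D_8)
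\end{gather*}
with $\rk\g\ge6$, and we take any marked $\fa$. If $(\g,\h)$ is not free, then $\h^\ess\not\subset\fp$, and we take a marked $\fa\subset\h^\ess$ of the largest dimension. The possibilities are given by Theorem~\ref{los}.

\smallskip
Suppose first that $\fa$ is \emph{standard}, that is, one of
$$
\ssl_k\subset\ssl_{k+n},\qquad\ssp_{2k}\subset\ssp_{2k+2n},\qquad\so_k\subset\so_{k+n}\ (k\ge5).
$$
Since $\fp$ is free and $\fa$ is largest, $n\le k$, except that $n=k+1$ is possible in the orthogonal case and for the block $(\ssl_{2k+1},\ssl_{k+1}\oplus\un{\ssl_k})$. For this block $\kappa=(k-3)^2-\delta_k^2$, where $\delta$ is the Kronecker symbol. So $\kappa>0$ unless the block is neutral ($k=2$) or special ($k=3$). In the other cases we bound $\dim\h/\fa$ by the dimension of the centralizer of $\fa$, and obtain
\begin{align*}
\kappa&\ge(n-2)(2k-n-4)+2-\delta_k^2&&\text{for }\ssl,\\
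\kappa&\ge(n-1)(4k-2n-5)+1-\delta_k^1&&\text{for }\ssp,\\
\kappa&\ge\tfrac12(n-2)(2k-n-3)+3&&\text{for }\so .
\end{align*}
The first bound is positive for $2\le n\le k$ and for $n=1$, $k=2$. The third is positive for $2\le n\le k+1$. The remaining blocks with $n=1$ in these two lines are special. The second bound is positive unless $n=k\le2$, when it is zero. In that case $\h=\ssp_{2k}\oplus\ssp_{2k}$. This block is neutral or special unless $k=2$ and both ideals are marked, and then $\mu>\kappa$.

\smallskip
Now let $\fa$ be non-standard, so that $\rk\fa\ge2$. For the series $\so_n\subset\ssl_n$, $\ssp_{2n}\subset\ssl_{2n}$, $\ssp_{2n}\subset\ssl_{2n+1}$ and $\ssl_n\subset\so_{2n},\so_{2n+1},\ssp_{2n}$ the number $\kappa$ is at least
$$
\tfrac12(n^2-5n+14),\qquad2n^2-7n+7,\qquad2n^2-3n+4,\qquad n^2-5n+7
$$
respectively, and these are positive. In the isolated cases $\g$ is $\so_7$, $\so_8$, $\so_9$, $\so_{10}$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, and $\dim\g-\dim\fa$ is at least $7$, $14$, $15$, $24$, $6$, $16$, $26$, $55$, $115$ respectively. Here $\rk\fa+\dim\h/\fa$ is at most $\rk\g$, or at most $\rk\g+2$ in type $E$. So \eqref{kappa} again gives $\kappa>0$.
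\end{proof}

\begin{proposition}\label{bound}
Let $(\g,\h)$ be a basic pair of complexity $c$, and let $s_1$ be the number of components of $\g$ isomorphic to $\ssl_2$. Then $\rk\g+s_1\le2c+6$. The equality $\rk\g=2c+6$ holds if and only if $\g$ is not simple, $\Gamma$ is a tree and all blocks are neutral.
\end{proposition}

\begin{proof}
For simple $\g$ this is Proposition~\ref{simple}. Let $s\ge2$. The pair is free, so all $(\g_i,\fp_i)$ are free and $c=N(\g)-\sum\dim\fp_i-\sum\dim\fa$. Substituting the definitions of $\lambda_i$ and $b$, we obtain
\begin{equation}\label{euler}
2c+6-\rk\g=\sum_i\lambda_i+\sum_\fa(d_\fa-2)(\dim\fa-3)+6b .
\end{equation}
A trivial block $(\fa,\un\fa)$ has $\lambda_i=3-2\rk\fa$. This is $1$ for $\fa=\ssl_2$ and $-\gamma(\fa)$ otherwise. We move each of these negative terms to another term of \eqref{euler}.

Let $\fa$ be a shared ideal of rank $l\ge2$. If $d_\fa\ge3$, we add the terms of the adjacent trivial blocks to the term of $\fa$. The result is positive, because $\dim\fa\ge l^2+2l>6l-6$ and hence
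$$
(d_\fa-2)(\dim\fa-3)\ge\tfrac13d_\fa(\dim\fa-3)>d_\fa\gamma(\fa).
$$
Let $d_\fa=2$, and let one adjacent block be trivial. The other is neither trivial nor special: otherwise these two blocks would make up the whole pair, and $N(\g)-\dim\h\le1$. We add $-\gamma(\fa)$ to the term of this other block.

After these moves the term of a special block is still $\lambda_i>0$, and the term of any other nontrivial block is at least $\mu_i$. By Lemma~\ref{local} all terms are nonnegative, and each component $\ssl_2$ contributes $1$. This proves the inequality.

If the sum is zero, then $b=0$, $s_1=0$, all nontrivial blocks are neutral, and $d_\fa=2$ for every shared ideal of rank at least two. Such an ideal would be adjacent to a nontrivial block, which is impossible as neutral blocks have only marks $\ssl_2$. So there are no trivial blocks. The converse is clear from \eqref{euler}.
\end{proof}

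Note that $2s\le\rk\g+s_1$. Take $c+3$ copies of $(\ssp_4,\ssl_2\oplus\un{\ssl_2})$ and replace the sum of the marked ideals by its diagonal. This gives a basic pair of complexity $c$ with $\rk\g=2c+6$ and $s=c+3$. Recall also that a semisimple Lie algebra has finitely many conjugacy classes of semisimple subalgebras. Propositions \ref{stretch} and~\ref{bound} now yield the main result.

\begin{theorem}\label{main}
Let $c\ge2$.

\textup{1)} The saturated indecomposable pairs of complexity $c$ are the stretchings of the basic pairs $(\g,\h)$ with
$$
\dim\h=N(\g)-c,\qquad\rk\g\le2c+6,
$$
and, for $c=2$, the pair $(E_6,B_4)$. Among these basic pairs there are only finitely many possibilities for $(\g,[\h,\h])$.

\textup{2)} Every saturated indecomposable pair of complexity $c$ has rank at most $2c+6$ and at most $c+3$ components. Both bounds are attained for every $c$.

\textup{3)} The rank equals $2c+6$ exactly for the stretchings of those basic pairs whose graph is a tree and whose blocks are all neutral.
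\end{theorem}

{\it Remark 1.} A connected cubic graph with $v$ vertices defines a basic pair. Take one component $\ssp_4$ for each edge and one ideal $\ssl_2$ for each vertex, and send the two ends of an edge to the two ideals of $\ssl_2\oplus\ssl_2\subset\ssp_4$. The complexity is $3v$, and the graph can be recovered from the pair. So the number of series of complexity $c$ is not bounded by any exponential function of $c$.

\section{Pairs of complexity two}

A saturated indecomposable pair without shared ideals $\ssl_2$ will be called an \emph{atom}. We first find the atoms of complexity at most two, and then join them.

\medskip
{\it Step 1.} Let $\g$ be simple. The pairs of items 1--19 of Table~2 which have no long tail satisfy $\dim\h=N(\g)-2$, so they are basic. Their stretchings are exactly the pairs of these items. By Propositions \ref{stretch} and~\ref{simple}, Table~2 is the list of all pairs of complexity two with simple $\g$.

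\medskip
{\it Step 2.} For a nontrivial block all of whose marked ideals have rank at least two, put
$$
u=u_i=c(\g_i,\fp_i)-\sum_{\fa\ \mathrm{marked}}\bigl(N(\fa)+\rk\fa\bigr).
$$
By Lemma~\ref{sum}, $u$ is the complexity of the pair obtained by attaching one trivial block to each marked ideal. So $u\ge0$, and this is also true if nothing is marked. Let us find the blocks with $u\le2$.

If a marked ideal $\fa$ does not lie in $\h(i)^\ess$, then by \eqref{ideal} removing its mark lowers $u$ by $N(\fa)\ge3$. Thus all marked ideals lie in $\h(i)^\ess$, and we may use Theorem~\ref{los}. Two marks are possible only for $\ssl_n\oplus\ssl_k$ with $n,k\ge3$ and for $\ssp_{2n}\oplus\ssp_{2k}$ with $n,k\ge2$. There $u\ge(n-1)(k-1)\ge4$ and $u=2nk-n-k\ge4$. So there is one marked ideal $\fa$.

Let $\fa$ be standard, in the notation of Lemma~\ref{local}. If $n\le k$, then the centralizer of $\fa$ is free. So $u$ is the sum of the codimension of $\fp_i$ in this centralizer and the number
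$$
\tfrac12(n-1)(2k-n-2),\qquad(2n-1)k-n^2-n,\qquad\sum_{j=1}^{n-1}\Bigl\lfloor\frac{k-j}2\Bigr\rfloor
$$
for $\ssl$, $\ssp$, $\so$ respectively. If $n>k$, then the orthogonal case does not occur, and $\fp_i$ contains $\ssl_n$ or $\ssp_{2n}$. By Table~1, $u=\frac12(k-1)(k-2)$ or $u=k(k-2)$.

Let $\fa$ be non-standard. For $\ssp_{2n}\subset\ssl_{2n}$, $\ssp_{2n}\subset\ssl_{2n+1}$ and $\ssl_n\subset\so_{2n}$ we have $u=n(n-2)$, $u\ge n^2-1$ and $u\ge n(n-3)/2$. This leaves $\ssp_4\subset\ssl_4$ and $\ssl_4\subset\so_8$, which are isomorphic to the standard $\so_5\subset\so_6$ and $\so_6\subset\so_8$. In the isolated cases $u=N(\g_i)-\dim\fp_i-N(\fa)-\rk\fa$. This equals $1$ for $G_2\subset\so_7$ and $A_2\subset G_2$, and is at least $4$ otherwise. We obtain the following list.
\begin{align*}
u=0:\quad&(\ssl_{k+1},\ft\oplus\un{\ssl_k}),\ k\ge3;\quad(\so_{k+1},\un{\so_k}),\ k\ge5;\quad(\ssp_{2n+4},\ssp_{2n}\oplus\un{\ssp_4}),\ n\ge1.\\
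u=1:\quad&(\ssl_{k+1},\un{\ssl_k}),\ k\ge3;\quad(\ssl_{n+3},\gl_n\oplus\un{\ssl_3}),\ n\ge2;\quad(\ssl_{n+3},\ssl_n\oplus\un{\ssl_3}),\ n\ge4;\\
&(\ssp_8,\ssl_2\oplus\un{\ssp_6});\quad(\so_7,\un{G_2});\quad(G_2,\un{A_2}).\\
u=2:\quad&(\ssl_{n+3},\ssl_n\oplus\un{\ssl_3}),\ n=2,3;\quad(\ssl_6,\gl_2\oplus\un{\ssl_4});\quad(\ssp_6,\ft\oplus\un{\ssp_4});\\
&(\ssp_{10},\ssl_2\oplus\un{\ssp_8});\quad(\so_{k+2},\so_2\oplus\un{\so_k}),\ k=5,6.
\end{align*}

\medskip
{\it Step 3.} Consider an atom of complexity $c\le2$ with $s\ge2$, other than $(\fa\oplus\fa,\fa)$. Let $m_\fa$ be the number of nontrivial blocks adjacent to a shared ideal $\fa$. Lemma~\ref{sum} takes the form
$$
c=\sum_{\mathrm{nontrivial\ blocks}}u_i+\sum_\fa\bigl((d_\fa-2)N(\fa)+(m_\fa-1)\rk\fa\bigr).
$$
If some $m_\fa=0$, then $\h=\fa$ is the diagonal in a sum of $d_\fa\ge3$ copies of $\fa$. This forces $d_\fa=3$, and $\fa=\ssl_3$ ($c=1$) or $\fa=\ssp_4$ ($c=2$).

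Otherwise all terms are nonnegative. So all $d_\fa=2$ and all $u_i\le2$. By Step~2 each block has one mark, whence $s=2$. Either one block is trivial and the other has $u=c$, or $c=\rk\fa=2$ and both blocks have $u=0$. In the latter case every automorphism of $\fa$ extends to each block. So in both cases the pair is determined by its blocks. For $c=2$ we get Table~3.

\medskip
{\it Step 4.} Let $(\g,\h)$ be a pair as in Lemma~\ref{sum} which is not an atom. Replace each shared $\ssl_2$ by the sum of its projections. The result is a direct sum of atoms $(\g',\h')$, and from now on only these projections are marked. The original pair is restored by \emph{coupling}, that is, by replacing certain sums of marked ideals by their diagonals. Form the graph whose vertices are the atoms and the shared ideals $\ssl_2$, with one edge for each marked ideal. Let $b'$ be its cycle rank. If $b'=0$, we call the pair a \emph{tree of atoms}.

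Suppose that an atom has $j\ge1$ marked ideals, and let $\h^\circ$ be the ideal of $\h'$ complementary to their sum. Define the \emph{weight} of the atom by $w=c(\g',\h^\circ)-3j+3$. By Lemma~\ref{sum}, the ideal $\bigoplus\h^\circ$ contains $\h^\ess$. So \eqref{ideal} gives
\begin{equation}\label{weights}
c(\g,\h)+3=\sum w+3b'.
\end{equation}

If no marked ideal lies in $(\h')^\ess$, then $w=c(\g',\h')+3$ by \eqref{ideal}. By Lemma~\ref{tails} this is always so when $\g'$ is not simple, since a long tail has no ideal $\ssl_2$. For simple $\g'$, Theorem~\ref{los} leaves the following exceptions. Their weights are computed from \eqref{ideal} and Table~1, and do not depend on the marks.
\begin{align*}
w=1:\quad&(\ssp_{2n+2},\ssp_{2n}\oplus\ssl_2),\ n\ge0.\\
w=2:\quad&(\ssl_{n+2},\gl_n\oplus\ssl_2),\ n\ge1;\quad(\ssl_{n+2},\ssl_n\oplus\ssl_2),\ n\ge3.\\
w=3:\quad&(\ssl_4,\ssl_2\oplus\ssl_2);\quad(\ssp_{2n+4},\ssp_{2n}\oplus\ssl_2\oplus\ssl_2),\ n\ge1.
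\end{align*}
The other atoms of weight $3$ or $4$ are the remaining atoms of complexity $0$ or $1$ having an ideal $\ssl_2$. They are read from the lists of Kr\"amer and Panyushev and from Steps 2 and~3. This gives Table~4.

\medskip
{\it Step 5.} By \eqref{weights}, the complexity is two if and only if $\sum w+3b'=5$. If $b'=0$, there are at least two atoms, so all weights are at most $4$. If $b'=1$, then $\sum w=2$. An atom of weight two has only one component, so its ideals cannot be coupled with each other into a shared ideal. Hence there are two atoms of weight one, each with two marks. Finally, the pairs of Theorem~\ref{los},~1) with a shared $\ssl_2$, which were excluded in Step~4, are trees of total weight two. We have proved the following.

\begin{theorem}\label{two}
The saturated indecomposable pairs of complexity two are exactly:

\textup{1)} the pairs of Tables \textup{2} and \textup{3};

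\textup{2)} the pair $(\ssp_4\oplus\ssp_4,\ \ssl_2\oplus\ssl_2)$, where $\ssl_2\oplus\ssl_2\subset\ssp_4$ is embedded diagonally;

\textup{3)} the trees of atoms from Table~\textup{4} of total weight five.
\end{theorem}

{\it Remark 2.} The trees of total weight four have complexity one. They are items 1--23 of \cite[Table~4]{AC} together with the series
$$
(\so_{k+4}\oplus\ssp_{2n+2},\ \so_k\oplus\ssl_2\oplus\ssl_2\oplus\ssp_{2n}),\qquad k\ge3,\ n\ge0,
$$
in which one ideal of $\so_4$ is coupled. This series is absent from that table, at least in its arXiv version. For example, for $k=4$, $n=0$ the pair is free, with $N(\g)=13$ and $\dim\h=12$.

\medskip
{\it Remark 3.} The saturation hypothesis is removed by the method of Timashev described in \cite[Remark~2]{AC}. Let $(\g,\h)$ be any pair, $\z$ the center of $\h$, and $\tilde\z$ the sum of the projections of $\z$ to the components. Then $\tilde\h=\h+\tilde\z$ is saturated and has $\h$ as an ideal. Its generic stabilizer $\tilde\s$ projects onto the center $\z_0$ of $\tilde\h^\ess$. So $\s=\tilde\s\cap\h$ is an ideal of $\tilde\s$ with commutative quotient $(\z_0+\z)/\z$, and Theorem~\ref{pan} gives
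$$
c(\g,\h)=c(\g,\tilde\h)+\dim\tilde\z/(\z+\z_0).
$$
Thus all pairs of complexity $c$ arise as follows. Take a direct sum of saturated indecomposable pairs of total complexity $c'\le c$, and replace its center $\tilde\z$ by a subalgebra $\z$ such that $\z+\z_0$ has codimension $c-c'$ in $\tilde\z$. By Lemma~\ref{tails}, a summand of complexity at least two contributes to $\z_0$ exactly the centers of its long tails $\gl_n$. For the other summands $\z_0$ is given by Lemma~\ref{sum} and Theorem~\ref{los},~3).

\medskip
{\bf Notation for the tables.} We write $\ft$ and $\ft_2$ for the tangent algebras of tori of dimension one and two. Embeddings in classical algebras are block diagonal unless stated otherwise: each summand acts on its own block by its standard module. Thus $\ssl_2=\ssp_2$ occupies a block of size 2, $\so_3$ a block of size 3, $G_2$ one of size 7 and $\spin_7$ one of size 8. In an orthogonal or symplectic algebra $\gl_n$ acts on the sum of the standard module and its dual. In $\ssl_{n+k}$ it is the subalgebra of block diagonal matrices which are scalar on the block of size $k$. In Table~3 the underlined ideal is embedded diagonally in all components, and the other ideals are written on the side of the component containing them.

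\bigskip
\begin{center}
\begin{minipage}{\textwidth}\centering
{\large Table 1. Tails}\\[2mm]
\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\g$&$\fe$&range&$\fq$&$\s$&$c$&rk\\ \hline
$\ssl_{n+k}$&$\ssl_n$&$k\ge2,\ n\ge k+1$&$\gl_k$&$\ssl_{n-k}$&$k(k-1)$&$2k$\\
$\ssl_{n+k}$&$\gl_n$&$k\ge2,\ n\ge k$&$\ssl_k$&$\gl_{n-k}$&$k(k-1)$&$2k-1$\\
$\so_{n+k}$&$\so_n$&$k\ge3,\ n\ge k+1$&$\so_k$&$\so_{n-k}$&$k(k-1)/2$&$k$\\
$\ssp_{2n+2k}$&$\ssp_{2n}$&$k\ge1,\ n\ge k$&$\ssp_{2k}$&$\ssp_{2n-2k}$&$k(2k-1)$&$2k$\\
$F_4,E_6,E_7,E_8$&$C_3,A_5,D_6,E_7$&&$\ssl_2$&$0,\ft_2,3A_1,D_4$&$3$&$4$\\ \hline
\end{tabular}
\end{minipage}

\bigskip
\begin{minipage}{\textwidth}\centering
{\large Table 2. Complexity two, $\g$ simple}\\[2mm]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\g$&$\h$&conditions&rk\\ \hline
1&$\ssl_3$&$\ft$&any $\ft$&2\\
2&$\ssl_4$&$\ssl_2\oplus\ft$&any $\ft$&3\\
3&$\ssl_4$&$\so_3\oplus\ft$&&3\\
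4&$\ssl_{n+2}$&$\ssl_n$&$n\ge3$&4\\
5&$\ssl_{n+2}$&$\gl_n$&$n\ge3$&3\\
6&$\ssl_{n+3}$&$\ssl_n\oplus\ssl_2\oplus\ft_2$&$n\ge2$&$5-\delta_n^2$\\
7&$\ssl_{n+3}$&$\ssl_n\oplus\ssl_2\oplus\ft$&$n\ge4$, any $\ft\not\subset\gl_n$&6\\
8&$\ssl_{n+4}$&$\gl_n\oplus\ssp_4$&$n\ge3$&$7-\delta_n^3$\\
9&$\ssl_{n+4}$&$\ssl_n\oplus\ssp_4$&$n=2$ or $n\ge5$&$8-3\delta_n^2$\\ \hline
10&$\ssp_{2n+4}$&$\ssp_{2n}\oplus\ssl_2\oplus\ft$&$n\ge1$&$4-\delta_n^1$\\
11&$\ssp_{2n+4}$&$\ssp_{2n}\oplus\gl_2$&$n\ge1$&$4-\delta_n^1$\\
12&$\ssp_{2n+6}$&$\ssp_{2n}\oplus\ssp_4\oplus\ssl_2$&$n\ge2$&$6-\delta_n^2$\\ \hline
13&$\so_{n+3}$&$\so_n\oplus\so_2$&$n\ge2$&$3-\delta_n^2$\\
14&$\so_{n+4}$&$\so_n\oplus\gl_2$&$n\ge3$&$4-\delta_n^3$\\
15&$\so_8$&$\gl_3\oplus\so_2$&&4\\
16&$\so_9$&$G_2$&&4\\ \hline
17&$G_2$&$A_1\oplus\ft$&two Levi subalgebras&2\\
18&$F_4$&$B_3\oplus\ft$&Levi subalgebra&4\\
19&$F_4,E_6,E_7,E_8$&$(C_3,A_5,D_6,E_7)\oplus\ft$&Levi subalgebras&4\\
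20&$E_6$&$B_4$&$B_4\subset D_5$&5\\ \hline
\end{tabular}
\end{minipage}

\bigskip
\begin{minipage}{\textwidth}\centering
{\large Table 3. Atoms of complexity two, $\g$ not simple}\\[2mm]
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
&$\g$&$\h$&conditions&rk\\ \hline
1&$\ssl_{n+3}\oplus\ssl_3$&$\ssl_n\oplus\un{\ssl_3}$&$n=2,3$&$n+4$\\
2&$\ssl_6\oplus\ssl_4$&$\gl_2\oplus\un{\ssl_4}$&&8\\
3&$\ssp_6\oplus\ssp_4$&$\ft\oplus\un{\ssp_4}$&&5\\
4&$\ssp_{10}\oplus\ssp_8$&$\ssl_2\oplus\un{\ssp_8}$&&9\\
5&$\so_{k+2}\oplus\so_k$&$\so_2\oplus\un{\so_k}$&$k=5,6$&$2k-5$\\
6&$\ssl_4\oplus\ssl_4$&$\ft\oplus\un{\ssl_3}\oplus\ft$&&6\\
7&$\ssl_4\oplus\ssl_4$&$\un{\ssp_4}$&&6\\
8&$\ssl_4\oplus\ssp_{2n+4}$&$\un{\ssp_4}\oplus\ssp_{2n}$&$n\ge1$&$7-\delta_n^1$\\
9&$\ssp_{2n+4}\oplus\ssp_{2m+4}$&$\ssp_{2n}\oplus\un{\ssp_4}\oplus\ssp_{2m}$&$n,m\ge1$&$8-\delta_n^1-\delta_m^1$\\
10&$\ssp_4\oplus\ssp_4\oplus\ssp_4$&$\un{\ssp_4}$&&6\\ \hline
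\end{tabular}
\end{minipage}

\bigskip
\begin{minipage}{\textwidth}\centering
{\large Table 4. Atoms of weight at most four}\\[1mm]
{\small Any ideals isomorphic to $\ssl_2$, including $\so_3$ and the ideals of $\so_4$, may be marked.}\\[2mm]
\small
\begin{tabular}{|c|l|}
\hline
$w$&\multicolumn{1}{c|}{$(\g,\h)$}\\ \hline
1&$(\ssp_{2n+2},\ssp_{2n}\oplus\ssl_2)$, $n\ge0$\\ \hline
2&$(\ssl_{n+2},\gl_n\oplus\ssl_2)$, $n\ge1$;\quad$(\ssl_{n+2},\ssl_n\oplus\ssl_2)$, $n\ge3$\\ \hline
3&$(\ssl_3,\ssl_2)$;\quad$(\ssl_3,\so_3)$;\quad$(\ssl_4,\ssl_2\oplus\ssl_2)$;\quad$(\ssp_4,\ssl_2\oplus\ft)$;\\
&$(\ssp_{2n+4},\ssp_{2n}\oplus\ssl_2\oplus\ssl_2)$, $n\ge1$;\\
&$(\so_{n+3},\so_n\oplus\so_3)$, $n\ge2$;\quad$(\so_{n+4},\so_n\oplus\so_4)$, $n\ge3$;\\
&$(G_2,A_1\oplus A_1)$;\quad$(F_4,C_3\oplus A_1)$;\quad$(E_6,A_5\oplus A_1)$;\\
&$(E_7,D_6\oplus A_1)$;\quad$(E_8,E_7\oplus A_1)$;\\
&$(\ssp_6\oplus\ssp_4,\ssl_2\oplus\ssp_4)$ with $\ssp_4$ shared\\ \hline
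4&$(\ssp_4,A_1)$, all three embeddings;\quad$(\ssl_4,\ssl_2\oplus\ft_2)$;\\
&$(\ssl_6,\ssp_4\oplus\gl_2)$;\quad$(\so_{11},\spin_7\oplus\so_3)$;\\
&$(\ssl_5\oplus\ssl_3,\gl_2\oplus\ssl_3)$ with $\ssl_3$ shared;\\
&$(\ssp_8\oplus\ssp_6,\ssl_2\oplus\ssp_6)$ with $\ssp_6$ shared\\ \hline
\end{tabular}
\end{minipage}
\end{center}

\end{document}
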